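\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\RSM}{\textsc{Robust Submodular Minimizer}}
\newcommand{\ASM}{\textsc{Anchored Submodular Minimizer}}
\newcommand{\MBDC}{\textsc{Multi-Budgeted Directed Cut}}
\newcommand{\PBC}{\textsc{Pair-Budgeted Cut}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\operatorname{red}}
\newcommand{\blue}{\operatorname{blue}}
\newcommand{\E}{\mathbb{E}}

\title{Submodular Minimization under Uncertainty:\\ Single-Exponential Algorithms and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \RSM{} we are given $k$ submodular functions and an integer $d$, and we seek a set within Hamming distance $d$ of some minimizer of each function. Kakimura and Schlotter showed that the problem is $\mathsf{NP}$-hard for $k\ge3$, fixed-parameter tractable in $(k,d)$, and fixed-parameter tractable in $d$ alone if one function has polynomially many minimizers. In both of their algorithms the exponent is quadratic in $d$. We prove the following, where $|I|$ is the input size and polynomial factors are omitted.
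\begin{itemize}
\item For $k=3$ the problem has a randomized algorithm with running time $2^{O(d)}$. The directed $(s,t)$-cut problem with two budgets is likewise solvable in time single-exponential in the total budget.
\item For arbitrary $k$ there is a randomized algorithm with running time $(\log|I|)^{O(k^2d)}$.
\item If one function has polynomially many minimizers, the problem can be solved deterministically in time $\min\{2d+2,\,22k\}^d$.
\item In this last case, time $2^{o(d\log d)}$ is impossible unless $\mathsf{FPT}=\mathsf{W}[1]$.
\end{itemize}
The last two results determine the optimal order of the exponent, and give a negative answer to a question of Kakimura and Schlotter.
\end{abstract}

\section{Introduction}

This paper concerns the time needed to solve a two-stage optimization problem introduced by Kakimura and Schlotter~\cite{KS}. A planner has to fix an $(s,t)$-cut before learning which of $k$ directed graphs is the true one. Afterwards at most $d$ vertices may change sides, and the outcome must be a minimum cut. Allowing arbitrary submodular functions in place of cut functions gives the following problem.

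\begin{center}
\fbox{\parbox{0.92\textwidth}{\RSM{}:\\
\emph{Input:} Submodular functions $f_1,\dots,f_k\colon 2^V\to\mathbb R$ on a finite set $V$, and $d\in\mathbb N$.\\
\emph{Task:} Find $X\subseteq V$ and minimizers $Y_i$ of $f_i$ with $|X\sd Y_i|\le d$ for all $i\in[k]$, or report that there are none.}}
\end{center}

The problem is polynomial for $k\le2$ and for $d=0$, and it is $\mathsf{NP}$-hard for each constant $k\ge3$ and for each constant $d\ge1$~\cite{KS}. The same paper gives two fixed-parameter algorithms. We write $O^*(\cdot)$ to suppress factors polynomial in the input size $|I|$.

The first algorithm has parameter $(k,d)$. It reduces the problem to \MBDC{} with total budget $K=O(kd)$, to which the algorithms of Kratsch et al.~\cite{KLMPW} apply. These take time $O^*(2^{O(kK^2)})$ and $O^*(2^{O(K^2\log K)})$. For $k=3$ the resulting bound is $O^*(2^{O(d^2)})$. The second algorithm assumes that some $f_i$ has polynomially many minimizers, and takes time $O^*(2^{O(d^2)})$ for arbitrary $k$. Kakimura and Schlotter ask whether this can be lowered to $O^*(2^{O(d)})$.

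\subsection{Our Contributions and Techniques}

We improve both algorithms; Table~\ref{tab} at the end of the paper compares the bounds.

\begin{enumerate}
\item For $k=3$, \RSM{} can be solved in randomized time $O^*(2^{O(d)})$ (Theorem~\ref{thm:three}). The proof also solves \MBDC{} with two colours in time $O^*(2^{O(K)})$.
\item For arbitrary $k$, it can be solved in randomized time $O^*((\log|I|)^{O(k^2d)})$ (Theorem~\ref{thm:general}).
\item If some $f_i$ has polynomially many minimizers, it can be solved in time $O^*(\min\{2d+2,22k\}^d)$ (Theorem~\ref{thm:anchor}).
\item Even if $f_1$ has a unique minimizer, there is no $O^*(2^{o(d\log d)})$ algorithm unless $\mathsf{FPT}=\mathsf{W}[1]$ (Theorem~\ref{thm:lower}).
\end{enumerate}

The first result takes most of the work. We use the cut formulation of~\cite{KS}. If we can find a sequence of edges that the unknown solution crosses exactly once, then we can spend one unit of budget on this sequence without knowing where the crossing is. For a single-exponential algorithm we therefore want to sample such sequences with constant probability.

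A random path of a suitable flow is crossed at most twice on average. It serves our purpose unless almost every path is crossed exactly twice. In that case we exploit the absence of cheaper solutions: the edges can be coloured red and blue so that every nearly minimum cut is nearly monochromatic. Along a chain of minimum cuts, almost all flow paths must then change colour at the same time, and this forces the graph to be well connected wherever they do. We use these places to break a flow path into pieces, so that discarding random pieces removes one of its two crossings.

The third result rests on a min--max formula for the distance from a set to a lattice. The fourth is a reduction from satisfiability with unbounded clause width.

\subsection{Related Work}

Guessing the colour of the solution edge on a flow path is an idea of Kratsch et al.~\cite{KLMPW}. Adding undeletable edges, and making random choices along a chain of minimum cuts, are central to the flow-augmentation technique of Kim et al.~\cite{KKPW}. Their theorem has success probability $2^{-O(K^4\log K)}$ in directed graphs, and we do not use it. Our construction of cores in Section~\ref{sec:sampling} is a variant of the trimming argument for expanders; see, e.g.,~\cite{SW}. The min--max formula of Section~\ref{sec:anchor} is known from monotonicity testing~\cite{FLNRRS}.

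When every function has a unique minimizer, the problem is binary \textsc{Closest String}. This is solvable in single-exponential time by Ma and Sun~\cite{MS}; see Fischer and Habib~\cite{FH} for recent work on the base. Our lower bound shows that such algorithms do not extend to the case where just one function has a unique minimizer. Its grouping of variables follows the slightly superexponential lower bounds of Lokshtanov, Marx and Saurabh~\cite{LMS}. Those bounds assume the Exponential Time Hypothesis, whose refutation has recently been announced (see~\cite{MIT}). Ours does not use that hypothesis.

\section{Preliminaries}

\paragraph{Graphs and Cuts.}
A \emph{network} is a directed multigraph with two distinguished vertices $s,t$, in which each edge either is \emph{forbidden} or has a colour. Its number of vertices is $n$, and we assume $n\ge4$. For a vertex set $X$, let $\delta(X)$ be the set of edges leaving $X$. We call $X$ a \emph{cut} if $s\in X$, $t\notin X$, and $\delta(X)$ contains no forbidden edge. Cuts are closed under union and intersection. For non-negative weights $w$ on the coloured edges and a cut $X$, we abbreviate $w(\delta(X))$ to $w(X)$. This function is submodular. \MBDC{} asks for a cut with at most $b_c$ leaving edges of each colour $c$.

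Suppose that $w(Y)\ge\lambda>0$ for all cuts $Y$. Give forbidden edges infinite capacity, and decompose an acyclic flow of value $\lambda$ into paths. In polynomial time this yields a distribution on simple $(s,t)$-paths $P$ with $\Pr[e\in P]\le w(e)/\lambda$ for every coloured edge $e$. We call $P$ a \emph{random path for $(w,\lambda)$}. It leaves a cut $Y$ at least once, and at most $w(Y)/\lambda$ times in expectation. Hence
\begin{equation}\label{eq:once}
\Pr[\,P\text{ leaves }Y\text{ exactly once}\,]\ \ge\ 2-w(Y)/\lambda .
\end{equation}

\paragraph{Distributive Lattices.}
The family $\LL_i$ of minimizers of $f_i$ is closed under union and intersection. Let $A_i$ and $B_i$ be its smallest and largest members. For $v,v'\in B_i\setminus A_i$, write $v\to_i v'$ if every member containing $v$ contains $v'$. This relation is reflexive and transitive. By Birkhoff's theorem~\cite{Birkhoff}, $Y\in\LL_i$ if and only if $A_i\subseteq Y\subseteq B_i$ and $Y$ is closed under $\to_i$. This description can be computed from a value oracle in polynomial time, and as in~\cite{KS} we take it to be the input. It allows us to list $\LL_i$ with polynomial delay. We put $\gamma_i(X)=\min_{Y\in\LL_i}|X\sd Y|$, and we assume $d\ge1$.

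Following~\cite{KS}, we define the \emph{network of an instance}. Its vertices are $s$, $t$, and copies $v^0,\dots,v^k$ of every $v\in V$. For each $i\in[k]$ it has forbidden edges $sv^i$ for $v\in A_i$, $v^it$ for $v\notin B_i$, and $y^iz^i$ whenever $y\to_i z$. It also has edges $v^0v^i$ and $v^iv^0$ of colour $i$ for all $v\in V$. Reading a cut on each copy of $V$ gives the following.

\begin{observation}[\cite{KS}]\label{obs:network}
The cuts of this network correspond to the tuples $(X,Y_1,\dots,Y_k)$ with $X\subseteq V$ and $Y_i\in\LL_i$. The number of leaving edges of colour $i$ is $|X\sd Y_i|$.
\end{observation}

\paragraph{Parameterized Complexity.}
Our randomized algorithms never output an incorrect solution, and find a solution with probability at least $1/2$ if one exists. Logarithms are binary. In lower bounds, $o(\cdot)$ has its usual effective meaning: the ratio tends to zero at a computable rate.

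\section{Algorithms for small $k$}

We begin with two operations used in both algorithms of this section.

A \emph{track} is a subsequence of the edge sequence of a simple $(s,t)$-path. An edge $e$ of a track is its \emph{pivot} for a cut $X$ if $e$ leaves $X$, all earlier edges of the track have both ends in $X$, and all later edges have both ends outside $X$. A path that leaves $X$ exactly once has a pivot. A pivot remains a pivot when other edges are dropped from the track.

Let $\sigma=(y_1z_1,\dots,y_rz_r)$ be a non-empty track all of whose edges have colour $c$. To \emph{commit} to $\sigma$ is to delete its edges and add the forbidden edges
\[
sy_1,\qquad z_rt,\qquad z_iy_i\ \ (i\le r),\qquad z_iy_{i+1}\text{ and }y_{i+1}z_i\ \ (i<r).
\]

\begin{lemma}\label{lem:commit}
The cuts of the new network are exactly the cuts of the old network for which $\sigma$ has a pivot. Each of them loses one leaving edge of colour $c$, and no other leaving edge.
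\end{lemma}
\begin{proof}
For the indicator function $\chi$ of a cut, the added edges express precisely that
$1=\chi(y_1)\ge\chi(z_1)=\chi(y_2)\ge\dots\ge\chi(z_r)=0$.
\end{proof}

Thus, if we commit to a track and charge one edge of colour $c$ to the budgets, no new solution appears. A solution survives if the track has a pivot for it. A run that is asked to commit to an empty track, or that meets a network without cuts, stops with failure.

Next, let $P$ be a path on which some vertices are designated as \emph{fences}. The fences divide the edges of $P$ into consecutive pieces. To \emph{thin} $P$ is to keep each piece independently with probability $1/2$. The result is a track.

\begin{observation}\label{obs:thin}
Let $D$ be a set of consecutive vertices of $P$ containing at most $q$ fences, and let $e$ be an edge of $P$. Suppose that a fence outside $D$ lies between $D$ and $e$, possibly at the nearer end of $e$. Then, with probability at least $2^{-q-2}$, thinning keeps $e$ and discards every edge with an end in $D$.
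\end{observation}
\begin{proof}
The edges with an end in $D$ lie in at most $q+1$ pieces, and none of these contains $e$.
\end{proof}

\subsection{An algorithm for arbitrary $k$}

\begin{theorem}\label{thm:general}
\MBDC{} with $k$ colours and total budget $K$ can be solved in randomized time $O^*((\log n)^{O(kK)})$. Consequently, \RSM{} can be solved in randomized time $O^*((\log|I|)^{O(k^2d)})$.
\end{theorem}

Distinguishing whether $\log n\le x^2$ shows that $(\log n)^x\le x^{2x}+O(n)$. So this is a fixed-parameter bound, never worse than $O^*(2^{O(k^2d\log(kd))})$.

\begin{proof}
We repeat the following step. Make all edges whose colour has budget zero forbidden, and give each remaining edge of colour $c$ the weight $w(e)=1/b_c$. A cut of weight at most $1$ is a solution; if there is one, output it. Otherwise let $P=(v_0,\dots,v_m)$ be a random path for $(w,1)$.

Fix a solution $X$. As $w(X)\le k$, Markov's inequality shows that $P$ leaves $X$ at most $k$ times with probability at least $1/(k+1)$. Assume that it does. Count $+1$ for a vertex in $X$ and $-1$ for any other vertex, and let $i$ maximize the sum over $v_0,\dots,v_i$. Then $i<m$, and $e=v_iv_{i+1}$ leaves $X$.

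A \emph{defect} is a maximal run of vertices outside $X$ before $e$, or of vertices in $X$ after $e$. There are at most $k-1$ defects. By the choice of $i$, at least $|D|$ vertices lie between a defect $D$ and $e$, counting the nearer end of $e$. Let $N$ be the power of two with $N\le|D|<2N$, and take as fences the $v_j$ with $N\mid j$. Then $D$ contains at most two fences, and another fence lies between $D$ and $e$. By Observation~\ref{obs:thin}, thinning keeps $e$ and discards all edges at $D$ with probability at least $1/16$.

The algorithm guesses, uniformly at random, the number of defects, the value $N$ for each, and the colour $c$ of $e$. It performs the thinnings independently, commits to the edges of colour $c$ that survive all of them, and decreases $b_c$ by one. With probability $(\log n)^{-O(k)}$ this track has pivot $e$, and $X$ remains a solution. There are at most $K$ commitments, so $(\log n)^{O(kK)}$ independent runs suffice. The second statement follows from Observation~\ref{obs:network}.
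\end{proof}

\subsection{Single-exponential algorithm for $k=3$}

\begin{theorem}\label{thm:three}
\RSM{} with $k=3$ can be solved in randomized time $O^*(2^{O(d)})$. \MBDC{} with two colours and total budget $K$ can be solved in randomized time $O^*(2^{O(K)})$.
\end{theorem}

We derive both statements from an intermediate problem. In a network with colours $1,2,3$, let $g_j(X)$ be the number of edges in $\delta(X)$ whose colour is \emph{not} $j$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{\PBC{}:\\
\emph{Input:} A network with colours $1,2,3$, and $b_1,b_2,b_3\in\mathbb N$.\\
\emph{Task:} Find a cut $X$ with $g_j(X)\le b_j$ for $j=1,2,3$, or report that there is none.}}
\end{center}

\begin{lemma}\label{lem:reduce}
The two problems in Theorem~\ref{thm:three} reduce in polynomial time to \PBC{} with budgets at most $2d$ and at most $K$, respectively.
\end{lemma}
\begin{proof}
For two colours with budgets $d_1,d_2$, take $(b_1,b_2,b_3)=(d_2,d_1,d_1+d_2)$.

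For \RSM{}, take the network of the instance and $b_1=b_2=b_3=2d$. A solution gives a cut within these budgets. Conversely, such a cut gives $(X,Y_1,Y_2,Y_3)$ with $|X\sd Y_i|+|X\sd Y_j|\le2d$ for $i\ne j$. Suppose that, say, $|X\sd Y_1|=d+a$ with $a>0$. Then the other two distances are at most $d-a$. Changing $X$ on any $a$ elements of $X\sd Y_1$ makes all three distances at most $d$.
\end{proof}

The algorithm relies on the next lemma, proved in Section~\ref{sec:sampling}. In a weighted network with colours red and blue, $\red(Y)$ and $\blue(Y)$ denote the weights of the red and of the blue edges in $\delta(Y)$.

\begin{lemma}[Sampling lemma]\label{lem:sample}
There is an absolute constant $0<\eta<1$ with the following property. Consider a network whose coloured edges are red or blue and have rational weights $w(e)\ge1/b$, and in which all cuts have weight at least $1$. In time $O^*(2^{O(b)})$ one can construct $O(\log n)$ distributions on tracks. Each can be sampled in polynomial time, and its track contains any given coloured edge $e$ with probability at most $2w(e)$. Moreover, let $X^*$ be a cut such that either
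\begin{itemize}
\item[\textup{(A)}] $w(X^*)\le 11/6$, or
\item[\textup{(B)}] $\red(X^*)\le1$, $\blue(X^*)\le1$, and every cut $Y$ satisfies
\begin{equation}\label{eq:pure}
\min\{\red(Y),\blue(Y)\}\le4\,(w(Y)-1).
\end{equation}
\end{itemize}
Then, in one of the distributions, the track has a pivot for $X^*$ with probability at least $\eta$.
\end{lemma}

To apply it, rename the colours so that $b_1\le b_2\le b_3$. If $b_1=0$, only edges of colour $1$ may be cut, and a minimum cut computation solves the instance. Otherwise we form a red--blue network with the same cuts, as follows.
\begin{itemize}
\item If $b_1>\frac34b_3$, every coloured edge becomes red, with weight $1/b_1$.
\item If $b_1\le\frac34b_3$, every coloured edge is replaced by one or two parallel copies: a red one of weight $1/b_1$ if its colour is not $1$, and a blue one of weight $1/b_2$ if its colour is not $2$.
\end{itemize}
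In both cases, an edge of colour $c$ receives total weight at most $2/\beta_c$, where $\beta_c=\min_{j\ne c}b_j$.

\begin{lemma}\label{lem:weights}
Every cut of weight at most $1$ is a solution. If there is no such cut but a solution exists, then some solution $X^*$ satisfies \textup{(A)} or \textup{(B)}.
\end{lemma}
\begin{proof}
Let $b_1>\frac34b_3$. A cut of weight at most $1$ has at most $b_1$ leaving edges, so it is a solution. Any solution has at most $(b_1+b_2+b_3)/2\le\frac{11}{6}b_1$ leaving edges, so it satisfies (A).

Let $b_1\le\frac34b_3$. Then $\red(Y)=g_1(Y)/b_1$ and $\blue(Y)=g_2(Y)/b_2$, and
\[
g_3(Y)\le g_1(Y)+g_2(Y)\le b_3\bigl(w(Y)-\tfrac14\red(Y)\bigr).
\]
Hence a cut $Y$ that is not a solution satisfies $\red(Y)>1$, or $\blue(Y)>1$, or $\red(Y)<4(w(Y)-1)$. Each alternative implies both $w(Y)>1$ and~\eqref{eq:pure}. A cut of weight above $11/6$ also satisfies~\eqref{eq:pure}, since the left side is at most $w(Y)/2$. So if no solution satisfies (A), then~\eqref{eq:pure} holds for all cuts, and every solution satisfies (B).
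\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:reduce}, it suffices to solve \PBC{} in time $O^*(2^{O(b)})$ when all budgets are at most $b$, where $b\ge2$.

The algorithm works in rounds. A round first sorts the budgets, and finishes directly if $b_1=0$ or if some cut has weight at most $1$. Otherwise it applies Lemma~\ref{lem:sample}, and picks one of the distributions and a colour $c\in\{1,2,3\}$ uniformly at random. It draws $r=\lceil\eta\beta_c/24\rceil\le\beta_c$ independent tracks, and reads them as tracks of the three-coloured network. For each track in turn, it commits to those of its edges that have colour $c$ and have not yet been deleted. Finally it subtracts $r$ from $b_j$ for both $j\ne c$. By Lemma~\ref{lem:commit}, any solution of the new instance solves the old one.

Suppose that the instance at the start of the round is solvable, and take $X^*$ from Lemma~\ref{lem:weights}. With probability $\Omega(1/\log n)$, the distribution and colour are such that a track has a pivot of colour $c$ for $X^*$ with probability at least $\eta/3$. A given edge of colour $c$ is the pivot with probability at most $4/\beta_c$. Hence, whatever the earlier tracks were, the next track has a pivot of colour $c$ different from all earlier pivots with probability at least
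\[
\eta/3-(r-1)\cdot 4/\beta_c\ \ge\ \eta/6 .
\]
Suppose this happens for all $r$ tracks. A track with a pivot contains no other edge of $\delta(X^*)$, so no pivot is deleted before its turn. Therefore $X^*$ solves the new instance. The round thus preserves solvability with probability at least $(\eta/6)^r/O(\log n)$.

Each round decreases some positive budget by at least an $\eta/24$ fraction, so there are $O(\log b)$ rounds. The values of $r$ sum to at most $3b/2$. A run therefore succeeds with probability $2^{-O(b)}(\log n)^{-O(\log b)}$. For every constant $C$,
\[
(\log n)^{C\log b}\le 2^{C^2\log^2b}\cdot2^{(\log\log n)^2}\le2^{O(b)}\,n .
\]
So $2^{O(b)}n$ independent runs suffice, and each takes time $O^*(2^{O(b)})$.
\end{proof}

\subsection{Proof of the sampling lemma}\label{sec:sampling}

Fix $\eps=10^{-10}$ and $\theta=10^{-3}$; we make no attempt to optimize constants. We first construct the distributions. The construction does not depend on $X^*$, nor on whether~\eqref{eq:pure} holds.

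\paragraph{Markers.}
Start with capacities $u=w$ and process the coloured edges one at a time. Lower $u(e)$ to the least value that is at least $(1-\eps)w(e)$ and keeps $u(Y)\ge1$ for all cuts $Y$. This takes one minimum cut computation per edge. Call a cut $Y$ \emph{tight} if $u(Y)=1$. A tight cut stays tight during the process. So in the end, every edge with $u(e)>(1-\eps)w(e)$ leaves a tight cut.

Let $P$ be a random path for $(u,1)$, and put $p(e)=\Pr[e\in P]$ for all edges, including forbidden ones. If $Y$ is tight, then $P$ leaves $Y$ exactly once and never enters it, and $p(e)=u(e)\ge(1-\eps)w(e)$ for all $e\in\delta(Y)$.

The tight cuts, if there are any, are the minimum cuts for $u$, and form a lattice. Compute a maximal chain $M_1\subsetneq\dots\subsetneq M_m$ in this lattice~\cite{PQ}, allowing $m=0$. We call its members \emph{markers}.

Every edge $e$ leaving a tight cut $Y$ leaves a marker. Indeed, $e$ enters no marker, as $p(e)>0$. If it left none, then since $M_1\subseteq Y\subseteq M_m$, both its ends would lie in some $M_{i+1}\setminus M_i$. The tight cut $M_i\cup(Y\cap M_{i+1})$ would then extend the chain.

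A marker $M$ is \emph{red} if $\red(M)\ge\blue(M)$, and \emph{blue} otherwise. An edge is \emph{marked} if it leaves a marker of its own colour. Define $u'(e)=u(e)$ for marked edges, and $u'(e)=(1-\eps)w(e)$ for the other coloured edges. Then $0\le u(e)-u'(e)\le\eps w(e)$, and $u'(e)<u(e)$ only if $e$ leaves a marker of the opposite colour.

\paragraph{Transitions and cores.}
A \emph{transition} is a set $M_{i+1}\setminus M_i$ such that $M_i$ and $M_{i+1}$ have different colours. Let $L_1,\dots,L_h$ be the transitions in the order of the chain. The path $P$ may skip transitions. It visits the others in this order, and its vertices in each are consecutive. Let $x_j$ be the first vertex of $P$ in $L_j$, if there is one. For $Q\subseteq L_j$ define
\[
\nu_j(Q)=\Pr[x_j\text{ exists and lies in }Q],\qquad
\varphi_j(Q)=u\bigl(E(Q,L_j\setminus Q)\bigr)+p\bigl(E(L_j\setminus Q,Q)\bigr).
\]
Here $E(S,T)$ is the set of edges from $S$ to $T$, and $u=\infty$ on forbidden edges. The function $\varphi_j$ is non-negative and submodular, and it vanishes on $\emptyset$ and $L_j$. Choose
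\begin{align*}
Q_j^+&\ \text{ to maximize }\ \nu_j(L_j\setminus Q)-18\varphi_j(Q)\ \text{ subject to }\ \nu_j(L_j\setminus Q)\le1/3,\\
Q_j^-&\ \text{ to maximize }\ \nu_j(Q)-18\varphi_j(Q)\ \text{ subject to }\ \nu_j(Q)\le1/3.
\end{align*}
The \emph{core} of $L_j$ is $C_j=Q_j^+\setminus Q_j^-$.

If $L_j=M_{i+1}\setminus M_i$, then $\nu_j$ is supported on heads of edges in $\delta(M_i)$. There are at most $2b$ such edges, because $w(M_i)\le2$. For each possible intersection of $Q$ with this support, minimizing $\varphi_j$ is a minimum cut problem. Hence the cores can be computed in time $O^*(2^{O(b)})$.

\paragraph{The distributions.}
We use the following random tracks.
\begin{itemize}
\item[(D1)] The path $P$.
\item[(D2)] A random path for $(u',1-60\eps^2)$, provided that $u'(Y)\ge1-60\eps^2$ for all cuts $Y$.
\item[(D3)] For each power of two $N\le h$: the path $P$, thinned at the fences $x_j$ with $j\in[h]$ and $N\mid j$.
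\item[(D4)] The path $P$, thinned at the fences $x_j$ with $j\in[h]$ and $x_j\in C_j$.
\end{itemize}
Each contains a coloured edge $e$ with probability at most $2w(e)$. We say that a distribution \emph{succeeds} when its track has a pivot for $X^*$. In case (A), (D1) succeeds with probability at least $1/6$ by~\eqref{eq:once}. From now on we assume (B).

\paragraph{Structure of nearly minimum cuts.}
Every marker $M$ has $w(M)\le1/(1-\eps)\le1+2\eps$. By~\eqref{eq:pure},
\begin{equation}\label{eq:marker}
\Pr[\,P\text{ leaves }M\text{ by an edge not of the colour of }M\,]\le8\eps .
\end{equation}
The first claim says that lowering the capacities of the unmarked edges costs only a second-order amount of flow.

\begin{claim}\label{cl:lower}
Every cut $Y$ satisfies $u'(Y)\ge1-60\eps^2$.
\end{claim}
\begin{proof}
Since $u'\ge(1-\eps)w$, we may assume $w(Y)\le1+2\eps$. By~\eqref{eq:pure} and symmetry, we may assume $\red(Y)\le8\eps$. Let $F$ be the set of blue edges in $\delta(Y)$ that leave a red marker. Then $u'(Y)\ge1-\eps(8\eps+w(F))$, so it suffices to show $w(F)\le45\eps$.

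Let $\xi$ be the number of edges of $P$ in $\delta(Y)$. We have $\E[\xi-1]\le2\eps$, and $\xi\le2(\xi-1)$ when $\xi\ge2$. So paths with $\xi\ge2$ contribute at most $4\eps$ to $p(F)$.

Let $\mathcal E$ be the event that $\xi=1$ and that the edge $e_Y$ by which $P$ leaves $Y$ is blue. For a red marker $M$, define the events
\[
\mathcal A_M=\mathcal E\cap\{\text{the tail of }e_Y\text{ is in }M\},\qquad
\mathcal B_M=\mathcal E\cap\{\text{the head of }e_Y\text{ is not in }M\}.
\]
On $\mathcal A_M$, the blue edge $e_Y$ leaves $Y\cap M$. On $\mathcal B_M$, the edge by which $P$ leaves $M$ comes no later than $e_Y$, so it leaves $Y\cap M$. With~\eqref{eq:marker}, this gives
\[
\Pr[\mathcal A_M]\le\blue(Y\cap M),\qquad \Pr[\mathcal B_M]\le\red(Y\cap M)+8\eps .
\]
Submodularity yields $w(Y\cap M)\le w(Y)+w(M)-w(Y\cup M)\le1+4\eps$. By~\eqref{eq:pure}, every red marker therefore satisfies $\Pr[\mathcal A_M]\le16\eps$ or $\Pr[\mathcal B_M]\le24\eps$.

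The events $\mathcal A_M$ are nested, and so are the events $\mathcal B_M$, because the markers form a chain. Hence the union of $\mathcal A_M\cap\mathcal B_M$ over all red markers has probability at most $16\eps+24\eps$. This union contains the event that $\xi=1$ and $e_Y\in F$. Thus $p(F)\le44\eps$. The edges of $F$ leave tight cuts, so $w(F)\le p(F)/(1-\eps)\le45\eps$.
\end{proof}

The next two claims say that it is expensive to split a transition, and that inside the core this holds without an additive error.

\begin{claim}\label{cl:split}
For all $j\in[h]$ and $Q\subseteq L_j$, we have $\nu_j(L_j)\ge1-16\eps$ and
\[
\min\{\nu_j(Q),\nu_j(L_j\setminus Q)\}\le24\eps+9\varphi_j(Q).
\]
\end{claim}
\begin{proof}
Let $L_j=M'\setminus M$, where $M,M'$ are consecutive markers; say $M$ is red and $M'$ is blue. By~\eqref{eq:marker}, with probability at least $1-16\eps$ the path $P$ leaves $M$ by a red edge and $M'$ by a blue edge. These edges are distinct, so $P$ visits $L_j$ between them. This proves the first statement.

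Put $\varphi=\varphi_j(Q)$, which we may assume finite. Then $Y=M\cup Q$ is a cut. An edge that leaves $Y$ and does not lie inside $L_j$ leaves $M$ or $M'$, so it has $p(e)=u(e)$. An edge that enters $Y$ and does not lie inside $L_j$ enters $M$ or $M'$, so it has $p(e)=0$. Since $P$ leaves $Y$ once more than it enters $Y$,
\[
u(Y)\le p(\delta(Y))+u\bigl(E(Q,L_j\setminus Q)\bigr)=1+\varphi .
\]
Hence $w(Y)\le1+2\eps+2\varphi$, and~\eqref{eq:pure} gives $\min\{\red(Y),\blue(Y)\}\le8\eps+8\varphi$.

Except with probability $16\eps+\varphi$, the path $P$ behaves as in the first paragraph and uses no edge between $Q$ and $L_j\setminus Q$ in either direction. It then leaves $Y$ by a blue edge if $x_j\in Q$, and by a red edge otherwise. So $\nu_j(Q)\le\blue(Y)+16\eps+\varphi$ and $\nu_j(L_j\setminus Q)\le\red(Y)+16\eps+\varphi$.
\end{proof}

\begin{claim}\label{cl:core}
Let $j\in[h]$ and $Q\subseteq L_j$. Then $\nu_j(C_j)\ge1-112\eps$. If $\nu_j(L_j\setminus Q)\le1/4$, then $\nu_j(C_j\setminus Q)\le18\varphi_j(Q)$. If $\nu_j(Q)\le1/4$, then $\nu_j(C_j\cap Q)\le18\varphi_j(Q)$.
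\end{claim}
\begin{proof}
We omit the index $j$. Comparing $Q^+$ with $L$ gives $18\varphi(Q^+)\le\nu(L\setminus Q^+)$. Since $\nu(L\setminus Q^+)\le1/3<\nu(Q^+)$, Claim~\ref{cl:split} yields $\nu(L\setminus Q^+)\le24\eps+\frac12\nu(L\setminus Q^+)$. Thus $\nu(L\setminus Q^+)\le48\eps$. In the same way $\nu(Q^-)\le48\eps$, and the first statement follows.

Let $\nu(L\setminus Q)\le1/4$. Then $Q\cap Q^+$ is feasible in the definition of $Q^+$. Replacing $Q^+$ by $Q\cap Q^+$ increases the first term of the objective by $\nu(Q^+\setminus Q)$, and increases $\varphi$ by at most $\varphi(Q)$. Optimality gives $\nu(Q^+\setminus Q)\le18\varphi(Q)$. The last statement follows likewise by comparing $Q^-$ with $Q\cup Q^-$.
\end{proof}

\paragraph{Paths that cross twice.}
If $P$ leaves $X^*$ exactly once with probability at least $\theta$, then (D1) succeeds with that probability. If the marked edges of $\delta(X^*)$ have weight at most $2-\theta$, then
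\[
u'(X^*)\le2(1-\eps)+\eps(2-\theta)=2-\eps\theta\le(2-\eps\theta/2)(1-60\eps^2),
\]
where we used $\theta\ge240\eps$. By Claim~\ref{cl:lower} and~\eqref{eq:once}, (D2) then succeeds with probability at least $\eps\theta/2$. We assume from now on that neither case occurs. In particular,
\begin{equation}\label{eq:unmarked}
\text{the unmarked edges of }\delta(X^*)\text{ have weight less than }\theta .
\end{equation}

Call $P$ \emph{regular} if it leaves $X^*$ exactly twice, both times by a marked edge. The expected number of times $P$ leaves $X^*$ is at most $2$. So leaving at least three times is no more likely than leaving once, which has probability below $\theta$. Together with~\eqref{eq:unmarked}, this shows that $P$ is regular with probability at least $1-3\theta$.

Between its two leaving edges, a regular path has a non-empty run of vertices outside $X^*$, its \emph{hole}, followed by a non-empty run of vertices in $X^*$, its \emph{island}. We will use the following fact.
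\begin{itemize}
\item[$(*)$] If the hole and the island together contain a fence, and one of them contains at most $q$ fences, then thinning succeeds with probability at least $2^{-q-2}$.
\end{itemize}
To see this, let $D$ be whichever of the two has fewer fences, breaking ties arbitrarily. The other then contains a fence. Apply Observation~\ref{obs:thin} to $D$ and the leaving edge that has no end in $D$.

Put $a_j=\varphi_j(X^*\cap L_j)$. The path $P$ enters $X^*$ at most once in expectation, and $u(X^*)\le2$. Since the transitions are disjoint,
\begin{equation}\label{eq:sum}
\textstyle\sum_{j\in[h]}a_j\le3 .
\end{equation}
Call $j\in[h]$ \emph{calm} if $a_j\le\theta/10$. At most $H=30/\theta$ indices are not calm. A calm index is \emph{inner} if $\nu_j(L_j\setminus X^*)\le\theta$, and \emph{outer} otherwise. By Claim~\ref{cl:split}, an outer index has $\nu_j(L_j\cap X^*)\le\theta$. We add two more calm indices: the inner index $0$, with $x_0=s$, and the outer index $h+1$, with $x_{h+1}=t$.

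Say that $P$ \emph{agrees} with a calm index $j$ if $x_j$ exists, and lies in $X^*$ exactly when $j$ is inner. For each calm $j$, this has probability at least $1-2\theta$. We distinguish two cases.

\paragraph{Case 1: some outer index precedes an inner index.}
Let $j_2$ be the first outer index and $j_3$ the last inner index, so $1\le j_2<j_3\le h$. Let $j_1$ be the last calm index before $j_2$, and $j_4$ the first calm index after $j_3$. Then $j_1$ is inner and $j_4$ is outer. Let $N$ be the power of two with $N\le j_3-j_2+1<2N$, and let $j\in[j_2,j_3]$ be a multiple of $N$.

With probability at least $1-3\theta-8\theta-16\eps>1/2$, the path $P$ is regular, agrees with $j_1,\dots,j_4$, and visits $L_j$. It then leaves $X^*$ once between $x_{j_1}$ and $x_{j_2}$, and once between $x_{j_3}$ and $x_{j_4}$. Consider (D3) with this $N$. The hole and the island together contain the fence $x_j$. All their fences have indices strictly between $j_1$ and $j_4$. At most two of these indices lie in $[j_2,j_3]$, and the others are not calm. By $(*)$ with $q=H+2$, this distribution succeeds with probability at least $2^{-H-5}$.

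\paragraph{Case 2: all inner indices precede all outer indices.}
We use the fences of (D4). A fence $x_j$ is \emph{wrong} if $j$ is calm and $P$ does not agree with $j$. By Claim~\ref{cl:core} and~\eqref{eq:sum}, the expected number of wrong fences is at most $54$. So, except with probability $\theta$, there are at most $54/\theta$ of them.

Let $P$ be regular. If its hole contains a fence with an outer index, then every fence of the island with a calm index is wrong. Otherwise every fence of the hole with a calm index is wrong. Hence, when there are at most $54/\theta$ wrong fences, the hole or the island has at most $H+54/\theta=84/\theta$ fences. To apply $(*)$ we need one more claim.

\begin{claim}\label{cl:fence}
With probability at least $2\theta$, the path $P$ is regular and has a fence in its hole or its island.
\end{claim}
\begin{proof}
Suppose not. Let $j_1$ be the last inner index and $j_2$ the first outer index. The interval $[j_1,j_2]$ contains at most $H+2$ indices. Call $P$ \emph{plain} if
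\begin{itemize}
\item it is regular and has no fence in its hole or island,
\item it agrees with $j_1$ and $j_2$, and
\item $x_j$ exists and is a fence for every $j\in[j_1,j_2]\cap[h]$.
\end{itemize}
These conditions fail with probability at most $5\theta$, $4\theta$, and $112\eps(H+2)\le\theta$, respectively. So $P$ is plain with probability at least $1-10\theta$.

On a plain path, each of $x_{j_1},\dots,x_{j_2}$ comes before the hole or after the island. The first is in $X^*$ and the last is not. So there is a unique index $J\in[j_1,j_2-1]$ such that both leaving edges lie between $x_J$ and $x_{J+1}$. Any marker left by one of these two edges contains $x_J$ but not $x_{J+1}$. It therefore lies in the run of equally coloured markers that follows exactly $J$ transitions. As both edges are marked, we obtain two facts.
\begin{enumerate}
\item[(i)] Both leaving edges have the colour of this run.
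\item[(ii)] The edge by which $P$ enters $X^*$ lies between two markers of this run, and so does not lie inside a transition.
\end{enumerate}
Each colour has weight at most $1$ in $\delta(X^*)$. By (i), $\Pr[P\text{ is plain and }J=j]\le1/2$ for every $j$.

Let $i$ be the least index with $\Pr[P\text{ is plain and }J<i]\ge1/5$. This probability is below $7/10$, so $\Pr[P\text{ is plain and }J\ge i]\ge3/10-10\theta>1/5$. In particular $j_1<i<j_2$. On a plain path, $x_i\in X^*$ if and only if $J\ge i$. Thus both $\nu_i(L_i\cap X^*)$ and $\nu_i(L_i\setminus X^*)$ are at least $1/5$, and Claim~\ref{cl:split} gives
\[
1/5\le24\eps+9a_i .
\]

We now bound the two terms of $a_i$. Edges inside $L_i$ are unmarked, so the first term is at most $\theta$ by~\eqref{eq:unmarked}. For the second, recall that $P$ enters $X^*$ at most once in expectation. Plain paths account for at least $1-10\theta$ of this expectation, and by (ii) none of them enters $X^*$ inside $L_i$. So the second term is at most $10\theta$. Hence $1/5\le24\eps+99\theta$, a contradiction.
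\end{proof}

By Claim~\ref{cl:fence}, the hypothesis of $(*)$ holds for $q=84/\theta$ with probability at least $\theta$. So (D4) succeeds with probability at least $\theta\,2^{-84/\theta-2}$. In every case, one distribution succeeds with probability bounded below by an absolute constant. This proves Lemma~\ref{lem:sample}.\qed

\section{Polynomially many minimizers}

We now let $k$ be arbitrary, and assume that $\LL_1$ is small enough to be listed.

\subsection{A faster algorithm for parameter $d$}\label{sec:anchor}

In \ASM{}~\cite{KS}, the input also contains a set $Y_0\subseteq V$ and an integer $d_0\le d$, and a solution must satisfy $|X\sd Y_0|\le d_0$ as well.

\begin{theorem}\label{thm:anchor}
\ASM{} can be solved in time $O^*(\min\{2d+2,22k\}^d)$. Consequently, \RSM{} can be solved in time $O^*(|\LL_1|\cdot\min\{2d+2,22k\}^d)$.
\end{theorem}

For $Z\subseteq V$, an \emph{$i$-violation} of $Z$ is either a singleton $\{v\}$ with $v\in(A_i\setminus Z)\cup(Z\setminus B_i)$, or a pair $\{v,v'\}$ with $v\to_iv'$, $v\in Z$ and $v'\notin Z$. The following formula is known for the distance to monotonicity~\cite{FLNRRS}. We include its short proof.

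\begin{lemma}\label{lem:konig}
The distance $\gamma_i(Z)$ equals the maximum number of pairwise disjoint $i$-violations of $Z$.
\end{lemma}
\begin{proof}
If $Y\in\LL_i$, then $Y\sd Z$ meets every violation. This gives one inequality.

The violating pairs form a bipartite graph on $B_i\setminus A_i$, and the singletons lie outside this set. By K\H{o}nig's theorem, there is a set $T$ that meets all violations and has the size of a largest disjoint family. Let $Y$ consist of $A_i$ and of all $v'$ such that $v\to_iv'$ for some $v\in Z\setminus T$. By transitivity, $Y\in\LL_i$. An element of $Z\setminus Y$ either is a singleton violation, or lies in $T$ by reflexivity. An element of $Y\setminus Z$ either is a singleton violation, or forms a violating pair with an element outside $T$. Hence $Y\sd Z\subseteq T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
The second statement follows from the first by trying every $Y_0\in\LL_1$ with $d_0=d$. For the first we give two branching algorithms. Both start from $Z=Y_0$, flip the membership of at most $d_0$ elements along each branch, and output $Z$ if $\gamma_i(Z)\le d$ for all $i$. So every output is a solution. Fix a solution $X$.

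\emph{The bound $(2d+2)^d$.} If $\gamma_i(Z)>d$, compute $d+1$ disjoint $i$-violations of $Z$. They are not all violations of $X$, so one of their at most $2d+2$ elements lies in $X\sd Z$. Branch on which element to flip. Some branch decreases $|X\sd Z|$ at every step, and so finds a solution within $d_0$ steps.

\emph{The bound $(22k)^d$.} Reject if $\gamma_i(Y_0)>2d$ for some $i$, which is correct by the triangle inequality. For each $i$, maintain a largest family of disjoint $i$-violations of $Z$. The \emph{pool} consists of all elements that have appeared in these families on the current branch. Initially it has at most $4kd$ elements. While the pool contains an undecided element $v$, branch on whether to flip $v$ or to keep it, and declare $v$ decided.

A flip of $v$ affects only violations containing $v$. It destroys at most one member of the $i$-th family, and increases $\gamma_i$ by at most one. So at most two augmentations make the family largest again, where an augmentation adds a singleton or uses an augmenting path. Each covers at most two new elements. A flip therefore adds at most $4k$ elements to the pool, whose size never exceeds $8kd$. A branch is a sequence of at most $8kd$ decisions, at most $d$ of which are flips. The number of branches is thus at most
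\[
\sum_{j\le d}\binom{8kd}{j}\le(8\mathrm{e}k)^d\le(22k)^d .
\]
Consider the branch whose decisions follow $X$. It makes at most $d_0$ flips. Once the whole pool is decided, $Z$ agrees with $X$ on the pool, so all maintained violations are violations of $X$. By Lemma~\ref{lem:konig}, $\gamma_i(Z)\le\gamma_i(X)\le d$ for all $i$.
\end{proof}

\subsection{A matching lower bound}

\begin{theorem}\label{thm:lower}
Consider instances of \RSM{} in which $f_1$ has a unique minimizer and every $f_i$ is the $(s,t)$-cut function of a directed graph.
\begin{enumerate}
\item[\textup{(a)}] They cannot be solved in time $O^*(2^{o(d\log d)})$ unless $\mathsf{FPT}=\mathsf{W}[1]$.
\item[\textup{(b)}] If they can be solved in time $O^*(d^{(1-\alpha)d})$ for some $0<\alpha<1$, then satisfiability of CNF formulas with $N$ variables and unbounded clause width can be decided in time $O^*(2^{(1-\alpha/2)N})$.
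\end{enumerate}
\end{theorem}
\begin{proof}
Take a CNF formula with $N$ variables. Let $d$ be the least integer with $d\lfloor\log(d+1)\rfloor\ge N$, so that $d\log d=(1+o(1))N$. Split the variables into $d$ blocks, each of size at most $\lfloor\log(d+1)\rfloor$. For block $j$, create a set $G_j$ of $d+1$ new elements. Label them with assignments to the block, so that every assignment occurs at least once. Let $V=G_1\cup\dots\cup G_d\cup\{z\}$, where $z$ is one more element. For a clause $C$, let $R_C$ be the set of elements of $V\setminus\{z\}$ whose label makes no literal of $C$ true. The functions are
\[
|Y|,\qquad |G_j\setminus Y|\ \text{ for each }j\in[d],\qquad |Y\cap R_C|+|\{z\}\setminus Y|\ \text{ for each clause }C.
\]
The first has the unique minimizer $\emptyset$. Each has the form $|Y\cap R|+|S\setminus Y|$ with $R\cap S=\emptyset$. This is the cut function of the graph with edges $vt$ for $v\in R$ and $sv$ for $v\in S$. Its value at a set $X$ is also the distance from $X$ to its nearest minimizer.

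So $X$ is a solution if and only if all the functions have value at most $d$ at $X$. For the first $d+1$ functions, this says that $|X|\le d$ and that $X$ meets every $G_j$. Equivalently, $X$ consists of exactly one element from each $G_j$. Such a set encodes a truth assignment, and every assignment is encoded by some such set. Since $z\notin X$, the condition for a clause $C$ becomes $|X\cap R_C|\le d-1$. This holds exactly when the assignment satisfies $C$. Hence the instance is solvable if and only if the formula is satisfiable. This proves (b).

For (a), consider an instance of the $\mathsf{W}[1]$-complete problem \textsc{Clique}, with $n$ vertices and clique size $\kappa\ge2$. We use the standard encoding of each of the $\kappa$ sought vertices by $\lceil\log n\rceil$ variables. For every two of these groups, and every pair of bit strings that does not encode two adjacent vertices, one clause forbids this pair. The formula has $N=\kappa\lceil\log n\rceil$ variables and $O(\kappa^2n^2)$ clauses. An $O^*(2^{o(d\log d)})$ algorithm would decide it in time $2^{o(N)}(\kappa n)^{O(1)}$. Once $N$ exceeds a computable function of $\kappa$, the first factor is at most $2^{N/\kappa}\le2n$. For smaller $N$, it is bounded by a computable function of $\kappa$. So \textsc{Clique} would be fixed-parameter tractable.
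\end{proof}

\section{Conclusion}

We have shown that the first $\mathsf{NP}$-hard case of \RSM{}, with three functions, is solvable in single-exponential time. We have also shown that $\Theta(d\log d)$ is the right exponent when $k$ is unbounded and one function has few minimizers, assuming $\mathsf{FPT}\ne\mathsf{W}[1]$. Table~\ref{tab} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
Restriction & Bound from~\cite{KS,KLMPW} & New bound & Reference\\\hline
$k=3$ & $2^{O(d^2)}$ & $2^{O(d)}$, randomized & Thm.~\ref{thm:three}\\
none & $2^{O(k^2d^2\min\{k,\log(kd)\})}$ & $(\log|I|)^{O(k^2d)}$, randomized & Thm.~\ref{thm:general}\\
$|\LL_1|=|V|^{O(1)}$ & $2^{O(d^2)}$ & $\min\{2d+2,22k\}^d$ & Thm.~\ref{thm:anchor}\\
$|\LL_1|=1$ & -- & no $2^{o(d\log d)}$ & Thm.~\ref{thm:lower}
\end{tabular}
\caption{Running times up to polynomial factors. The last row assumes $\mathsf{FPT}\ne\mathsf{W}[1]$.}
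\label{tab}
\end{table}

We have not obtained time $O^*(2^{O(d)})$ for fixed $k\ge4$ without a bound on the number of minimizers. With more budgets, nearly minimum cuts that fail to be solutions need not be nearly monochromatic, so~\eqref{eq:pure} is no longer available. Is time $O^*(2^{O(kd)})$ possible in general? For $k=3$, the constant in our exponent is very large, and we prove no matching lower bound. A deterministic algorithm with a moderate base would also be of interest.

\end{document}
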